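\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\simr}{\overset{r}{\sim}}
\newcommand{\simc}{\overset{c}{\sim}}

\title{A Short Proof of the Mather-Yau Theorem\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greuel and Pham showed that, in any characteristic, an isolated hypersurface singularity can be recovered from a higher Tjurina algebra of explicitly bounded index. They also proved an analogue for right equivalence and higher Milnor algebras. We give one short, self-contained proof of both theorems, without finite determinacy. The unit in a contact equivalence is eliminated by computing modulo a fixed ideal, and the change of coordinates is then found as a convergent sum. The proof works over every field and also yields the sharper bounds due to Kerner.
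\end{abstract}

\section{Introduction}

Let $K$ be a field, $R=K[[\x]]=K[[x_1,\dots,x_n]]$ and $\m=\langle x_1,\dots,x_n\rangle$. For $f\in R$ we write $\partial_if=\partial f/\partial x_i$ and $\jj(f)=\langle\partial_1f,\dots,\partial_nf\rangle$. For $k\in\N$ we put
\begin{align*}
I_k(f)&=\langle f\rangle+\m^k\jj(f),\\
T_k(f)&=R/I_k(f), &&\text{the \textit{$k$-th Tjurina algebra},}\\
M_k(f)&=R/\m^k\jj(f), &&\text{the \textit{$k$-th Milnor algebra}.}
\end{align*}
The Tjurina and Milnor numbers are $\tau(f)=\dim_KT_0(f)$ and $\mu(f)=\dim_KM_0(f)$. When $M_k(f)$ is regarded as a $K[[t]]$-algebra, it is understood that $f\in\m$ and that $t$ acts as $f$. The order $\ord$ of a nonzero series or ideal is the largest $l$ such that $\m^l$ contains it.

All automorphisms are $K$-algebra automorphisms. We write $f\simr g$ (\textit{right equivalence}) if $g=\varphi(f)$ for an automorphism $\varphi$ of $R$, and $f\simc g$ (\textit{contact equivalence}) if this equation holds up to a unit factor. The classical result concerns convergent complex power series.

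\begin{theorem}[\cite{MY82}]
Two germs in $\C\{\x\}$ which vanish at the origin and have finite Tjurina number are contact equivalent if and only if their algebras $T_0$ are isomorphic over $\C$.
\end{theorem}

In characteristic $p>0$ this fails \cite{MY81}: the series $x^{p+1}+y^{p+1}$ and $x^p+x^{p+1}+y^{p+1}$ have the same $T_0$ but different orders. Greuel and Pham found the following substitute.

\begin{theorem}[{\cite[Theorems 2.2 and 2.4]{GP17}}]\label{GP}
Let $K$ be algebraically closed, $f,g\in R$, $s=\ord(f)\ge2$ and $s'=\ord(\jj(f))$.\\
i) If $\tau(f)<\infty$, then $f\simc g$ holds exactly when the $K$-algebras $T_k(f)$ and $T_k(g)$ are isomorphic for one, or equivalently for every, $k$ with
\begin{equation}\label{GPc}
\m^{\lfloor (k+2s)/2\rfloor}\subset\m\langle f\rangle+\m^2\jj(f).
\end{equation}
ii) If $\mu(f)<\infty$, then $f\simr g$ holds exactly when the $K[[t]]$-algebras $M_k(f)$ and $M_k(g)$ are isomorphic for one, or equivalently for every, $k$ with
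\begin{equation}\label{GPr}
\m^{\lfloor (k+s+s'+1)/2\rfloor}\subset\m^2\jj(f).
\end{equation}
\end{theorem}

Their proof, to which the recent account \cite[Theorem 1.18]{Gr26} also refers, is a reduction to the finite determinacy theorem of Boubakri, Greuel and Markwig \cite[Theorem 3]{BGM12}. Most of the work lies in that theorem. Its proof constructs a sequence of automorphisms together with a sequence of units, replaces $f$ at every step, and needs a separate lemma on the convergence of the resulting compositions and twisted products.

Kerner \cite{Ke22} sharpened the bounds and extended the result to arbitrary fields and to a much wider class of map germs. He applies his two implicit function theorems for the right and the contact group \cite[\S4 and \S5]{Ke21}, which in turn rest on a Newton lemma of Bourbaki-Tougeron type.

The purpose of this note is to prove Theorem \ref{GP}, with the sharper bounds, without any of these results. Two observations make the proof short.

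First, one need not solve for the unit. The congruence
\[
\psi(f)\equiv g \pmod{\m\langle g\rangle}
\]
already says that $\psi(f)$ is a unit times $g$, and its modulus does not depend on $\psi$. Right and contact equivalence thus become a single problem, $\psi(f)\equiv g \pmod J$ with $J=0$ or $J=\m\langle g\rangle$, whose only unknown is the change of coordinates.

Second, the isomorphism of algebras lets us assume $g-f\in\m^k\jj(f)$. If we measure all later errors by the ideals $J+\m^l\jj(f)$, then $f$ stays fixed and the corrections to the coordinates are simply added. One estimate shows that each correction raises $l$ by one (Lemma \ref{main}).

Successive approximation of this kind goes back to Newton and Hensel; see \cite{To68} for its role in singularity theory and \cite{BK16} for an abstract version for filtered groups. The first observation is related to the old idea of solving the equations of one singularity in the local ring of another, as in the algebraization theorems of \cite{Ar69} and \cite{El73}. The ideals $\m^l\jj(f)$ already take the place of powers of $\m$ in Kerner's work. Theorems \ref{contact} and \ref{right} below are special cases of his results, and our contribution is their proof.

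\section{Results}

From now on the field $K$ is arbitrary.

\begin{theorem}\label{contact}
Let $f,g\in R$ with $2\le s=\ord(f)<\infty$, and let $k\ge2$ satisfy
\begin{equation}\label{C}
\m^{2k+s-2}\subset\m\langle f\rangle+\m^{k+1}\jj(f).
\end{equation}
Then these conditions are equivalent:\\
i) $f\simc g$.\\
ii) The $K$-algebras $T_l(f)$ and $T_l(g)$ are isomorphic for all $l\in\N$.\\
iii) The $K$-algebras $T_k(f)$ and $T_k(g)$ are isomorphic.
\end{theorem}

\begin{corollary}\label{contact1}
Let $s=\ord(f)\ge2$ and $\tau(f)<\infty$. Then Theorem \ref{contact} applies to every $k$ satisfying \eqref{GPc} and to every $k\ge\tau(f)-s+3$. In particular, Theorem \ref{GP} i) holds.
\end{corollary}

\begin{theorem}\label{right}
Let $f,g\in R$ with $2\le s=\ord(f)<\infty$, and let $k\ge2$ satisfy
\begin{equation}\label{R}
\m^{2k+s-2}\subset\m^{k+1}\jj(f).
\end{equation}
Then these conditions are equivalent:\\
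i) $f\simr g$.\\
ii) The $K[[t]]$-algebras $M_l(f)$ and $M_l(g)$ are isomorphic for all $l\in\N$.\\
iii) The $K[[t]]$-algebras $M_k(f)$ and $M_k(g)$ are isomorphic.
\end{theorem}

\begin{corollary}\label{right1}
Let $s=\ord(f)\ge2$ and $\mu(f)<\infty$. Then Theorem \ref{right} applies to every $k$ satisfying \eqref{GPr} and to every $k\ge\mu(f)-s+3$. In particular, Theorem \ref{GP} ii) holds.
\end{corollary}

\begin{remark}
(1) Since $\tau(f)\ge s-1$ and $\mu(f)\ge s'$, the corollaries cover the ranges $k\ge2\tau(f)-2s+4$ and $k\ge2\mu(f)-s-s'+3$ of \cite[Corollaries 2.3 and 2.5]{GP17}.

\noindent(2) An example from \cite{BGM12} and \cite{GP17} extends to a family showing that \eqref{C} is nearly optimal. In characteristic $2$ let $f=y^2+x^ry$ and $g=f+x^{2r-1}$, with $r\ge2$. As $x^r\in\jj(f)$, we have $\m^{r+2}\subset\m\langle f\rangle+\m^2\jj(f)$, so \eqref{C} holds for $k=r+1$. On the other hand $\jj(g)=\jj(f)$ and $g-f\in\m^{r-1}\jj(f)$, so $T_{r-1}(f)=T_{r-1}(g)$. Yet $f$ is reducible and $g$ is not, because a root $y=x^rz$ of the Weierstrass polynomial $g$ would give a solution of $z^2+z=x^{-1}$ in $K((x))$.
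\end{remark}

\section{Proofs}

We use two textbook facts. The automorphisms of $R$ are the substitutions $x_i\mapsto y_i$ for which $y_1,\dots,y_n\in\m$ span $\m/\m^2$. Every ideal $J$ of $R$ equals $\bigcap_l(J+\m^l)$, by Krull's intersection theorem.

\begin{lemma}\label{main}
Let $s,k\ge2$, $f\in\m^s$, and let $J$ be an ideal with
\[
\m^{2k+s-2}\subset J+\m^{k+1}\jj(f).
\]
If $g-f\in\m^k\jj(f)$, then $g-\psi(f)\in J$ for some automorphism $\psi$ of $R$.
\end{lemma}

\begin{proof}
Consider the following power series in three $n$-tuples of variables $\x,\ba,\bb$:
\[
E=f(\x+\ba+\bb)-f(\x+\ba)-\sum_i b_i\,\partial_if(\x).
\]
It vanishes for $\bb=0$, and for $\ba=0$ it has no term linear in $\bb$. So each of its monomials is divisible by some $a_ib_j$ or $b_ib_j$, and each has degree at least $s$. Hence, if we substitute elements $a_i\in\m^k$ and $b_i\in\m^l$ with $l\ge k$, then
\begin{equation}\label{E}
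E\in\m^{k+l+s-2}=\m^{l-k}\,\m^{2k+s-2}\subset J+\m^{l+1}\jj(f).
\end{equation}

Suppose that for some $l\ge k$ we have $a_1,\dots,a_n\in\m^k$ with
\[
g-f(\x+\ba)\in J+\m^l\jj(f).
\]
For $l=k$ we can take $\ba=0$. Choose $b_i\in\m^l$ with $g-f(\x+\ba)-\sum_ib_i\,\partial_if\in J$. Subtracting $E$ and using \eqref{E}, we get
\[
g-f(\x+\ba+\bb)\in J+\m^{l+1}\jj(f).
\]
So we can repeat the step with $\ba+\bb$ and $l+1$ in place of $\ba$ and $l$.

The correction at step $l$ has entries in $\m^l$. Thus the sum $\mathbf{c}$ of all corrections converges, and $g-f(\x+\mathbf{c})\in\bigcap_l(J+\m^l)=J$. As $c_i\in\m^k\subset\m^2$, the substitution $\psi:\x\mapsto\x+\mathbf{c}$ is an automorphism.
\end{proof}

We also need the easy case of a standard lifting property (cf.\ \cite[Lemma 1.23]{GLS07}).

\begin{lemma}\label{lift}
Let $I\subset\m^2$ and $I'$ be ideals of $R$. Every $K$-algebra isomorphism $\theta:R/I'\to R/I$ is induced by an automorphism $\varphi$ of $R$ with $\varphi(I')=I$.
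\end{lemma}

\begin{proof}
Choose representatives $y_i\in\m$ of the $\theta(\bar x_i)$. They generate $\m/I$, hence span $\m/\m^2$, so $x_i\mapsto y_i$ defines an automorphism $\varphi$. The maps $h\mapsto\overline{\varphi(h)}$ and $h\mapsto\theta(\bar h)$ agree on polynomials, and therefore on $R$ by $\m$-adic continuity. Comparing their kernels gives $\varphi^{-1}(I)=I'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
$i)\Rightarrow ii)$. For an automorphism $\varphi$ and a unit $u$, the chain rule gives $\jj(\varphi(f))=\varphi(\jj(f))$ and the product rule gives $I_l(uf)=I_l(f)$. Hence $I_l(u\varphi(f))=\varphi(I_l(f))$ for all $l$. The implication $ii)\Rightarrow iii)$ is trivial.

$iii)\Rightarrow i)$. By Lemma \ref{lift} there is an automorphism $\varphi$ with $I_k(f)=\varphi(I_k(g))=I_k(\varphi(g))$. Replacing $g$ by $\varphi(g)$, we have $I_k(g)=I_k(f)$. Write $g=uf+h$ with $u\in R$ and $h\in\m^k\jj(f)\subset\m^{s+1}$. Then $u$ is a unit, since otherwise $g\in\m^{s+1}$ and so $f\in I_k(g)\subset\m^{s+1}$. Dividing $g$ by $u$, we may assume
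\[
g-f\in\m^k\jj(f).
\]
Now $\m\langle f\rangle\subset\m\langle g\rangle+\m^{k+1}\jj(f)$, so by \eqref{C} Lemma \ref{main} applies with $J=\m\langle g\rangle$. It gives $\psi(f)\in(1+\m)g$, hence $f\simc g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{contact1}]
Suppose that $\m^N\subset\m\langle f\rangle+\m^2\jj(f)$. Comparing orders gives $N\ge s+1$. If also $N\le k+s-1$, then $k\ge2$, and multiplying the inclusion by $\m^{k-1}$ gives \eqref{C}.

Under \eqref{GPc} we take $N=\lfloor(k+2s)/2\rfloor$, for which $N\le k+2s-N\le k+s-1$. For $k\ge\tau(f)-s+3$ we take $N=\tau(f)+2$. This is allowed because $T_0(f)$ has length $\tau(f)$, so that $\m^{\tau(f)}\subset\langle f\rangle+\jj(f)$. The last inclusion also shows that \eqref{GPc} holds for all large $k$, and Theorem \ref{GP} i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{right}]
$i)\Rightarrow ii)$. If $g=\varphi(f)$, then $\varphi$ maps $\m^l\jj(f)$ onto $\m^l\jj(g)$ by the chain rule, and the induced isomorphism sends $\bar f$ to $\bar g$. Again $ii)\Rightarrow iii)$ is trivial.

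$iii)\Rightarrow i)$. A $K[[t]]$-algebra isomorphism $M_k(g)\to M_k(f)$ sends $\bar g$ to $\bar f$. Its lift $\varphi$ from Lemma \ref{lift} therefore satisfies $\varphi(g)-f\in\m^k\jj(f)$. By \eqref{R}, Lemma \ref{main} applies with $J=0$ and gives $\varphi(g)=\psi(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{right1}]
An inclusion $\m^N\subset\m^2\jj(f)$ forces $N\ge s'+2\ge s+1$. If also $N\le k+s-1$, then $k\ge2$, and multiplying by $\m^{k-1}$ gives \eqref{R}.

Under \eqref{GPr} we take $N=\lfloor(k+s+s'+1)/2\rfloor$, for which $N\le k+s+s'+1-N\le k+s-1$. For $k\ge\mu(f)-s+3$ we take $N=\mu(f)+2$, using $\m^{\mu(f)}\subset\jj(f)$. This inclusion also gives \eqref{GPr} for all large $k$, and Theorem \ref{GP} ii) follows.
\end{proof}

\end{document}
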